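\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{embedding}{Embedding Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{standing}{Standing Assumptions}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\gt}{\mathbin{\hat\otimes}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lcl}{[\![}
\newcommand{\rcl}{]\!]}
\DeclareMathOperator{\Prim}{Prim}

\title{On Graded $KK$-theory, Commuting Cycles and Compact Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
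Let $A$ and $B$ be graded $C^*$-algebras. Trout identified $KK(\C,A)$ with the homotopy classes of graded $*$-homomorphisms $C_0(\R)\to A\gt\K$. We compute the homotopy classes of graded $*$-homomorphisms $C_0(\R)\gt B\to A\gt\K$ for every separable nuclear $B$, provided that $A\otimes\K$ contains a full image of the cone over $\Oc_2$. The answer is $KK(B,A)$ if $A$ is unital, and a compactly supported form of $KK(B,A)$ in general. For trivially graded unital $A$ the proviso is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be graded complex $C^*$-algebras, with $A$ $\sigma$-unital and $B$ separable. Grade $C_0(\R)$ by parity and give the compact operators $\K$ their standard even grading. We study the group
\[
K'(B,A)=\lcl C_0(\R)\gt B,\;A\gt\K\rcl
\]
of graded homotopy classes of graded $*$-homomorphisms, and its natural map $\kappa$ to Kasparov's group $KK(B,A)$. Trout \cite[Theorem 4.7]{Tr} proved that $\kappa$ is an isomorphism when $B=\C$. We extend his theorem to every separable nuclear $B$, and to every separable exact $B$ if $A$ is nuclear.

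Some condition on $A$ is then unavoidable. We assume that $A\otimes\K$ is generated as an ideal by a homomorphic image of $C_0(0,1]\otimes\Oc_2$. This holds for all $\Oc_\infty$-stable algebras and all properly infinite unital algebras, whatever the grading. Under this assumption Theorem \ref{main} gives
\[
K'(B,A)\cong KK_c(B,A),
\]
where $KK_c$ is formed from the Kasparov cycles whose representation vanishes at infinity on $\Prim A$. If $A$ is unital, this is $KK(B,A)$. If $B$ is unital and $A$ is separable, it is the direct limit of the groups $KK(B,I)$ over the compactly supported ideals $I$ of $A$. For finite-dimensional $B$ the assumption is not needed, so the theorem contains Trout's.

In Section 2 we describe $K'(B,A)$ by Kasparov cycles whose operator commutes exactly with $B$. Section 3 proves a dilation theorem which produces such cycles, and Section 4 deduces the isomorphism. Section 5 gives consequences and shows that the result is sharp. For trivially graded unital $A$, the map $\kappa$ is an isomorphism for all nuclear $B$ \emph{if and only if} $A$ satisfies our assumption. Neither the support condition nor the exactness of $B$ can be omitted.

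We should indicate what was known. With first variable $\C$, Trout's theorem has been extended to real algebras and to actions of compact groups and proper groupoids \cite{DEKM}. The general bivariant descriptions either replace $C_0(\R)\gt B$ by a universal algebra of Cuntz type \cite{Ha,Me} or replace homomorphisms by asymptotic morphisms \cite{HK}; see \cite{Da} for a recent treatment.

The closest results are the existence and uniqueness theorems of Kirchberg and Phillips \cite{Ph}, in the form given by Gabe \cite[Theorems A and B]{Ga}, together with their ideal-related \cite{Ga} and equivariant \cite{GS} versions. Gabe's theorems classify full, nuclear, strongly $\Oc_\infty$-stable homomorphisms by nuclear $KK$-theory, up to a relation finer than stable homotopy. If the gradings are trivial and $A$ has a full properly infinite projection, they already imply that $\kappa$ is onto. If $A$ is moreover $\Oc_\infty$-stable, they also yield Corollary \ref{cor}(c). Theorem \ref{main} classifies \emph{all} homomorphisms. It requires no $\Oc_\infty$-stability and no outerness of the grading. It also covers noncompact $\Prim A$, where full homomorphisms do not exist and the answer can differ from $KK$. Finally, there is a recent preprint of Bunke \cite{Bu} on group completions of representation spaces and $E$-theory. We have not seen its text and cannot exclude some overlap.

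\section{Graded Hilbert modules and commuting cycles}

This section fixes notation and translates homomorphisms into cycles. Our general references are \cite{Bl,La}. Throughout, $A$ is $\sigma$-unital and $B$ is separable with grading automorphism $\beta$. Hilbert modules are graded and countably generated, commutators are graded, and $E^{\op}$ is $E$ with the opposite grading. We write $T\equiv T'$ if $T-T'$ is compact. Two maps are \emph{congruent}, also written $\equiv$, if this holds for their values.

For any countable subset $\mathcal T\subset\Lin(E)$ there are commuting positive even elements $d_1,d_2,\ldots$ of $\K(E)$ such that
\begin{equation}\label{qc}
\sum_n d_n^2=1\text{ strictly},\quad d_nd_m=0\ \ (|n-m|>1),\quad \sum_n\|[d_n,T]\|<\infty\ \ (T\in\mathcal T).
\end{equation}
One takes $d_n=(u_n-u_{n-1})^{1/2}$ for a sufficiently sparse even quasicentral approximate unit with $u_0=0$ and $u_{n+1}u_n=u_n$ \cite{Ar}.

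Let $E$ be a closed submodule of $\bar E$, not necessarily complemented. The formula $\theta_{\xi,\eta}\mapsto\theta_{\xi,\eta}$ defines an isomorphism $j$ of $\K(E)$ onto the hereditary subalgebra of those $k\in\K(\bar E)$ for which $k$ and $k^*$ have range in $E$. A representation $\bar\rho$ on $\bar E$ \emph{extends} a representation $\rho$ on $E$ if $\bar\rho(r)\xi=\rho(r)\xi$ for all $r$ and all $\xi\in E$.

\begin{lemma}\label{transport}
Let $\rho_0\equiv\rho_1:R\to\Lin(E)$ be graded representations of a $C^*$-algebra $R$, and let $\bar\rho_0$ be a graded representation extending $\rho_0$.
\begin{enumerate}
\item[(a)] $\bar\rho_1=\bar\rho_0+j\circ(\rho_1-\rho_0)$ is a graded representation extending $\rho_1$.
\item[(b)] If $\tilde\rho_0$ is a second extension of $\rho_0$, then $\bar\rho_1\oplus\tilde\rho_0$ and $\bar\rho_0\oplus\tilde\rho_1$ are joined by a pointwise norm continuous path of mutually congruent graded representations.
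\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\K(E)$ we have $\bar\rho_0(r)j(k)=j(\rho_0(r)k)$ and $j(k)\bar\rho_0(r)=j(k\rho_0(r))$, as one checks on $k=\theta_{\xi,\eta}$. The difference $q=\rho_1-\rho_0$ satisfies
\[
q(rr')=\rho_0(r)q(r')+q(r)\rho_0(r')+q(r)q(r').
\]
Applying $j$ shows that $\bar\rho_1$ is multiplicative, which gives (a). For (b), conjugate $\rho_1\oplus\rho_0$ by scalar rotation matrices. This is a path to $\rho_0\oplus\rho_1$ of representations congruent to $\rho_0\oplus\rho_0$. Apply (a) along the path, using the extension $\bar\rho_0\oplus\tilde\rho_0$.
\end{proof}

Fix an even strictly positive contraction $a\in A$, and let $I_n$ be the closed ideal generated by $(a-1/n)_+$. Then $0=I_1\subset I_2\subset\cdots$ are graded ideals with dense union. If $(L_i)$ is any increasing family of closed ideals with dense union, then $\|a+L_i\|\to0$, so
\begin{equation}\label{cofinal}
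\text{each $I_n$ is contained in some $L_i$.}
\end{equation}
In particular the choice of $a$ will not matter. An ideal is \emph{compactly supported} if it lies in some $I_n$. If $\Prim A$ is compact, for instance if $A$ is unital or simple, then $I_n=A$ for large $n$.

For $T\in\Lin(E)$, let $\|T\|_n$ be the norm of the induced operator on $E/EI_n$. These seminorms tend to zero when $T$ is compact, and they do not increase on restriction to invariant submodules. Over $A[0,1]$ we use the ideals $I_n[0,1]$, so that $\|T\|_n=\sup_t\|T_t\|_n$.

\begin{definition}
A \emph{triple} $x=(E,\pi,F)$ consists of a Hilbert $A$-module $E$, a graded representation $\pi:B\to\Lin(E)$, and an odd self-adjoint contraction $F\in\Lin(E)$. It is
\begin{enumerate}
\item[(i)] a \emph{cycle} if $[F,\pi(b)]\equiv0\equiv(1-F^2)\pi(b)$ for all $b\in B$;
\item[(ii)] \emph{commuting} if $[F,\pi(b)]=0$ for all $b\in B$;
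\item[(iii)] \emph{tame} if $\pi$ \emph{vanishes at infinity}, that is, $\lim_n\|\pi(b)\|_n=0$ for all $b\in B$.
\end{enumerate}
A \emph{homotopy} is a cycle over $A[0,1]$. Homotopy classes of cycles form $KK(B,A)$ \cite[\S17]{Bl}. We denote by $KK_c(B,A)$ the set of tame cycles modulo tame homotopies.
\end{definition}

Concatenation of homotopies preserves (ii) and (iii). So does the operator homotopy
\[
\Bigl(E\oplus E^{\op},\ \pi\oplus\pi\beta,\ \begin{pmatrix}F\cos t&\sin t\\ \sin t&-F\cos t\end{pmatrix}\Bigr),\qquad 0\le t\le\pi/2,
\]
and so does the usual contraction of a degenerate cycle. Hence we get an abelian group under direct sum whichever of (ii) and (iii) we impose on cycles and homotopies. If $\Prim A$ is compact, every triple is tame and $KK_c(B,A)=KK(B,A)$.

Identify $C_0(\R)$ with $C_0(-1,1)$ by means of $t\mapsto t(1+t^2)^{-1/2}$, and put
\[
D=C_0(-1,1)\gt B,\qquad J=C[-1,1]\gt B,\qquad C=C[-1,1]\gt B^+.
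\]
Then $D\subset J$ are ideals of $C$. Commuting triples $x$ are the same as unital graded representations $\rho_x$ of $C$, by $\rho_x(f\gt b)=f(F)\pi(b)$. Such a triple is a cycle exactly when $\rho_x(D)\subset\K(E)$.

Recall that $A\gt\K=\K(\hat H_A)$, where $\hat H_A=H_A\oplus H_A^{\op}$, and that $E\oplus\hat H_A\cong\hat H_A$ for every $E$. Thus a graded homomorphism $\phi:D\to\K(E)$ has a class $\{\phi\}\in K'(B,A)$. It does not depend on the stabilization, since the even unitaries on $\hat H_A$ are strictly path connected \cite[Lemma 4.1]{Tr}. It is additive, it is invariant under homotopies given by Hilbert $A[0,1]$-modules, and it is the homotopy class of $\phi$ when $E=\hat H_A$. For a commuting cycle $x$ we write $\{x\}=\{\rho_x|_D\}$.

\begin{proposition}\label{commuting}
The map $x\mapsto\{x\}$ identifies $K'(B,A)$ with the group of commuting cycles modulo commuting homotopies. It also identifies $K'(B,A)$ with the group of tame commuting cycles modulo tame commuting homotopies.
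\end{proposition}

\begin{proof}
As in \cite[\S3]{Tr}, a graded homomorphism $\phi:D\to\K(E)$ restricts to a nondegenerate representation by compact operators on $E_\phi=\overline{\phi(D)E}$. This extends uniquely to $C$ and defines a commuting cycle $x(\phi)$. The construction takes homotopies to homotopies. The module
\[
\{\xi\in C([0,1],E):\xi(1)\in E_\phi\}
\]
shows that $\{x(\phi)\}=\{\phi\}$. If $\phi=\rho_x|_D$, it also carries a commuting homotopy from $x$ to $x(\phi)$. This proves the first statement.

For $\frac12\le s\le1$ define $\mu_s:D\to D$ by $f(t)\gt b\mapsto f(t/s)\gt b$, extending $f$ by zero. Choose an even function $g\in C_0(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. In $x(\phi\mu_{1/2})$, an element $b$ acts by a restriction of the compact operator $\phi(g\gt b)$, so this cycle is tame. The same holds over $A[0,1]$, and $\{x(\phi\mu_{1/2})\}=\{\phi\}$. If $x$ is tame and $\phi=\rho_x|_D$, then the homotopies from $x$ to $x(\phi)$ and on to $x(\phi\mu_{1/2})$ are tame, because $B$ acts in them by restrictions of the constant representation on $C([0,1],E)$. Hence $\phi\mapsto x(\phi\mu_{1/2})$ induces the inverse in the second statement.
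\end{proof}

Forgetting that cycles commute now gives homomorphisms
\[
\kappa_c:K'(B,A)\to KK_c(B,A),\qquad \kappa:K'(B,A)\to KK(B,A),
\]
and $\kappa$ factors through $\kappa_c$. For $B=\C$, the map $\kappa$ is the one used in \cite{Tr}.

\section{The Dilation Theorem}

\begin{definition}
We call $A$ \emph{conically infinite} if there is a $*$-homomorphism $C_0(0,1]\otimes\Oc_2\to A\otimes\K$ whose range generates $A\otimes\K$ as a closed ideal. Gradings are ignored here. The pair $(B,A)$ is \emph{admissible} if $A$ is conically infinite, $B$ is exact, and at least one of $A$ and $B$ is nuclear.
\end{definition}

\begin{example}\label{examples}
A properly infinite unital algebra $P$ contains $\Oc_\infty$ unitally, so there is an embedding $\iota:\Oc_2\to P$ with full range. The following algebras are therefore conically infinite.
\begin{enumerate}
\item[(a)] Any $A$ such that $A\otimes\K$ has a full properly infinite projection. Use $f\otimes z\mapsto f(1)\iota(z)$.
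\item[(b)] $A\otimes P$ for any $A$, and in particular any $\Oc_\infty$-stable algebra. Use $f\otimes z\mapsto f(a)\otimes\iota(z)$.
\item[(c)] $C(X)\otimes A$, for $X$ compact and $A$ conically infinite. In particular, if $(B,A)$ is admissible then so is $(B,A[0,1])$.
\end{enumerate}
\end{example}

We use the standard permanence properties of nuclearity and exactness \cite{BO}, including the fact that exactness passes to quotients and to split extensions. The algebra $C$ is the fixed point algebra of an order two automorphism of $(C[-1,1]\rtimes\mathbb Z/2)\otimes B^+$, so it is exact or nuclear whenever $B$ is. The proof of the main theorem uses only one result from classification theory.

\begin{embedding}[Kirchberg \cite{KP}]
Every nonzero separable unital exact $C^*$-algebra embeds unitally in $\Oc_2$.
\end{embedding}

We first need a form of the Voiculescu--Kasparov theorem \cite{Ka} which keeps track of the ideals $I_m$. The proof follows Arveson \cite{Ar}. General ideal-related absorption theorems are due to Kirchberg and Gabe; see \cite{Ga}. Gradings play no role in this step.

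Let $\rho:C\to\Lin(E)$ be unital. Put $N_m=\{c:\rho(c)E\subset EI_m\}$, and let $\lambda_m$ be a unital representation of $C$ of infinite multiplicity, with kernel $N_m$, on a separable Hilbert space $H_m$. (If $N_m=C$ then $H_m=0$.) Let $P_m$ be Hilbert $A$-modules such that the closed span of $\langle P_m,P_m\rangle$ contains $I_{m+1}$. Set
\begin{equation}\label{model}
E'=\bigoplus_{m\ge1}H_m\otimes P_m,\qquad \sigma=\bigoplus_{m\ge1}\lambda_m\otimes1 .
\end{equation}

\begin{proposition}\label{absorb}
If $A$ or $B$ is nuclear, there is an isometry $V\in\Lin(E,E')$ with $V\rho(c)\equiv\sigma(c)V$ for all $c\in C$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the pointwise norm closure of the set of maps $v^*\sigma(\cdot)v$ with $v\in\K(E,E')$. It is closed under $\psi\mapsto T^*\psi(\cdot)T$ for $T\in\Lin(E)$. It is closed under sums because $\sigma$ has infinite multiplicity. Let $\K_m$ be the ideal of compact operators on $E$ with range in $EI_m$. It is the closed span of the $\theta_{\xi,\eta}$ with $\xi\in EI_m$, so $\K_1=0$ and $\bigcup\K_m$ is dense in $\K(E)$.

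\emph{Step 1. If $\psi_1:C\to M_k$ and $\psi_2:M_k\to\K_{m+1}$ are completely positive and $\psi_1(N_m)=0$, then $\psi_2\psi_1\in\mathcal W$.}
The map $\psi_1$ corresponds to a positive functional on $M_k(C/N_m)$, which is a weak$^*$ limit of sums of vector functionals in any faithful representation. Since $\lambda_m$ has infinite multiplicity, we may assume that $\psi_1(c)_{il}=\langle\xi_i,\lambda_m(c)\xi_l\rangle$. Factoring the positive matrix $(\psi_2(e_{il}))$ as $y^*y$ expresses $\psi_2\psi_1$ as a sum of maps
\[
c\mapsto\sum_{i,l}\langle\xi_i,\lambda_m(c)\xi_l\rangle\,y_i^*y_l,\qquad y_i\in\K_{m+1}.
\]
For $z\in\K(E,P_m)$, the operator $v=\sum_l\xi_l\otimes zy_l$ produces this map with $y_i^*z^*zy_l$ in place of $y_i^*y_l$. The closed span of $\K(E,P_m)^*\K(E,P_m)$ is an ideal containing $\K_{m+1}$, and it has an approximate unit of finite sums $\sum z^*z$. Step 1 follows.

\emph{Step 2. If $\psi:C\to\K_n$ is completely positive and $\psi(N_m)\subset\K_m$ for every $m$, then $\psi\in\mathcal W$.}
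We use induction on $n$, the case $n=1$ being trivial. Let $n=m+1$, and fix a finite subset of $C$ and $\varepsilon>0$. The induced map $C/N_m\to\K_{m+1}/\K_m$ is nuclear, since its domain or its codomain is. Completely positive maps on matrix algebras lift, because positive matrices do. So Step 1 gives $\psi'\in\mathcal W$ such that $\psi(c)-\psi'(c)$ is within $\varepsilon$ of $\K_m$ on the finite set. Take $u$ far out in an approximate unit of $\K_m$ which is quasicentral in $\K(E)$. Then on the finite set $\psi$ is within $2\varepsilon$ of
\[
u^{1/2}\psi(\cdot)u^{1/2}+(1-u)^{1/2}\psi'(\cdot)(1-u)^{1/2}.
\]
The first summand lies in $\mathcal W$ by induction, and the second because $\psi'$ does.

\emph{Step 3.} By Step 2 and approximation, $d\rho(\cdot)d\in\mathcal W$ for every positive $d\in\K(E)$. Let $c_1=1,c_2,\ldots$ be dense in $C$, and choose $d_n$ as in \eqref{qc} for the operators $\rho(c_i)$. Then $\rho(c_i)\equiv\sum_n d_n\rho(c_i)d_n$. Choose $v_n\in\K(E,E')$ with
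\[
\|v_n^*\sigma(c_i)v_n-d_n\rho(c_i)d_n\|<2^{-n-1}\qquad(i\le n).
\]
The series $\sum v_n^*v_n$ converges strictly, so $v=(v_n)$ is an adjointable map into $(E')^\infty$, which we identify with $E'$. We have $v^*\sigma(\cdot)v\equiv\rho$ and $\|v^*v-1\|\le\frac12$. Hence $V=v(v^*v)^{-1/2}$ is an isometry with $V^*\sigma(\cdot)V\equiv\rho$. Expanding shows that $T=V\rho(c)-\sigma(c)V$ satisfies $T^*T\equiv0$, so $T$ is compact.
\end{proof}

\begin{theorem}[Dilation Theorem]\label{dilation}
Let $(B,A)$ be admissible. Then every tame commuting triple is extended by a tame commuting cycle.
\end{theorem}

Thus $(1-F^2)\pi(b)$ can be made compact by \emph{enlarging} the module. This is possible because the original module need not be complemented in the new one. The idea of using $\Oc_2$ to fit an infinite repeat, together with a compact perturbation of it, inside a single homomorphism comes from the existence theorem of Kirchberg and Phillips; compare \cite[\S7]{Ga}.

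\begin{proof}
Let $(E,\pi,F)$ be the triple and $\rho$ the corresponding representation of $C$. Define $N_m$, $H_m$, $\lambda_m$ as above and omit all $m$ with $H_m=0$. Note that $\|\lambda_m(1\gt b)\|=\|\pi(b)\|_m\to0$. We first extend a graded form of \eqref{model} and then perturb it.

\emph{Step 1. The modules $P_m$.} Write $k=k_0+k_1$ for the decomposition into even and odd parts. The map $k\mapsto\left(\begin{smallmatrix}k_0&k_1\\k_1&k_0\end{smallmatrix}\right)$ is a $*$-homomorphism from $\K(H_A)$ to the even part of $\K(\hat H_A)$, and it is unitarily equivalent to $k\mapsto k\oplus(k_0-k_1)$. So there is a homomorphism $\gamma:C_0(0,1]\otimes\Oc_2\to\K(\hat H_A)$ with even values such that $g=\gamma(t\otimes1)$ is full. For $0<\varepsilon<1$ let
\[
P(\varepsilon)=\overline{\gamma(C_0(\varepsilon,1]\otimes\Oc_2)\hat H_A}=\overline{(g-\varepsilon)_+\hat H_A}.
\]
These modules increase as $\varepsilon$ decreases, and they carry compatible unital actions of $\Oc_2$ by even operators. Since $g$ is full, the ideals spanned by their inner products have dense union. By \eqref{cofinal} we can choose $\varepsilon_m$ so that the closed span of $\langle P(\varepsilon_m),P(\varepsilon_m)\rangle$ contains $I_{m+1}$. Put
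\[
P_m=P(\varepsilon_m)\subset Q_m=P(\varepsilon_m/2).
\]
As $\|g\|_n\to0$, we have $Q_m=Q_mI_n$ for $n$ large, depending on $m$. Take $f_m\in C_0(\varepsilon_m/2,1]$ with $0\le f_m\le1$ and $f_m=1$ on $[\varepsilon_m,1]$. Then $h_m=f_m(g)$ is a compact operator on $Q_m$ which commutes with $\Oc_2$ and is the identity on $P_m$.

\emph{Step 2. An embedding of $H_m\otimes P_m$ in $P_m$.} The algebra $\lambda_m(C)+\K(H_m)$ is a split extension of $C/N_m$ by $\K(H_m)$, so it is exact. Let $\iota_m$ be a unital embedding of it in $\Oc_2$. Then $\tau_m=\iota_m\lambda_m$ is a unital representation of $C$ on $Q_m$ by even operators commuting with $h_m$. Fix a unit vector $\xi_0\in H_m$. Since $\Oc_2$ is simple and purely infinite, it contains an isometry $s$ with $ss^*\le\iota_m(\theta_{\xi_0,\xi_0})$. The elements $s_\xi=\iota_m(\theta_{\xi,\xi_0})s$ satisfy
\[
s_\xi^*s_\eta=\langle\xi,\eta\rangle1,\qquad \tau_m(c)s_\xi=s_{\lambda_m(c)\xi}.
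\]
Grade $H_m$ trivially. Then $\xi\otimes p\mapsto s_\xi p$ identifies $H_m\otimes P_m$ with a closed graded submodule of $Q_m$ on which $h_m=1$, and $\tau_m$ extends $\lambda_m\otimes1$.

\emph{Step 3. Extension of the model.} A representation $\tau$ of $C$ by even operators on a module $Q$ gives a graded representation
\[
\hat\tau(c)=\begin{pmatrix}\tau(c_0)&\tau(c_1)\\ \tau(c_1)&\tau(c_0)\end{pmatrix}\quad\text{on}\quad\hat Q=Q\oplus Q^{\op}.
\]
Let $(\hat Q_m,\pi_m,X_m)$ be the commuting triple given by $\hat\tau_m$, and let $h_m$ act diagonally on $\hat Q_m$. For homogeneous $b$ we have $\|\pi_m(b)\|\le\|\pi(b)\|_m$. Define
\[
\bar E=\bigoplus_m(\hat Q_m\oplus\hat Q_m^{\op}),\quad
\bar\pi=\bigoplus_m(\pi_m\oplus\pi_m\beta),\quad
\bar F=\bigoplus_m\begin{pmatrix}h_mX_m&\sqrt{1-h_m^2}\\ \sqrt{1-h_m^2}&-h_mX_m\end{pmatrix}.
\]
This is a commuting triple. On the $m$-th summand, $1-\bar F^2$ is diagonal with compact entries $h_m^2(1-X_m^2)$. Since $\|\pi_m(b)\|\to0$, the triple is a cycle. It is tame because any finite number of summands vanish modulo $I_n$ for $n$ large. Let $\bar\sigma$ be the corresponding representation of $C$. By Step 2, $\hat E'$ is a submodule of $\bigoplus(\hat Q_m\oplus0)$ on which the $h_m$ act as the identity, so $\bar\sigma$ extends $\hat\sigma$.

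\emph{Step 4. Perturbation.} The infinite repeat $\rho^\infty$ has the same ideals $N_m$ as $\rho$. Proposition \ref{absorb} gives an isometry $V=V_0+V_1:E^\infty\to E'$ with $V\rho^\infty(c)\equiv\sigma(c)V$. The column $\hat V=(V_0,V_1):E^\infty\to\hat E'$ is even. It is an isometry, since $\hat V^*\hat V$ is the even part of $V^*V$. Comparing even and odd parts for homogeneous $c$ gives $\hat V\rho^\infty(c)\equiv\hat\sigma(c)\hat V$.

Let $\Sigma:E\oplus E^\infty\to E^\infty$ be the shift unitary. Then
\[
U:E\oplus\hat E'\to\hat E',\qquad U(\xi,\eta)=\hat V\Sigma(\xi,\hat V^*\eta)+(1-\hat V\hat V^*)\eta,
\]
is an even unitary with $U(\rho\oplus\hat\sigma)U^*\equiv\hat\sigma$. By Lemma \ref{transport}(a), some unital graded representation congruent to $\bar\sigma$ extends $U(\rho\oplus\hat\sigma)U^*$. Being congruent to $\bar\sigma$, it is a tame commuting cycle. It extends $\rho$ once $E$ is identified with $U(E\oplus0)$.
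\end{proof}

\section{Graded $KK$-theory}

\begin{standing}
Until the statement of Theorem \ref{main}, the pair $(B,A)$ is admissible. Everything proved for $(B,A)$ then applies to $(B,A[0,1])$ as well.
\end{standing}

Two triples on the same module will be called \emph{close} if $\pi_0(b)\equiv\pi_1(b)$ and $F_0\pi_0(b)\equiv F_1\pi_1(b)$ for all $b\in B$. The elements $1\gt b$ and $t\gt b$ generate $J$, so two commuting triples are close exactly when their representations are congruent on $J$. We shall show that every tame cycle is stably close to a commuting one.

Let $H$ be the trivially graded Hilbert space with an orthonormal basis $(e_r)$ indexed by the dyadic rationals in $(-1,1)$. Let $Y_0e_r=re_r$. Let $Y_1$ agree with $Y_0$ on the basis except that $Y_1e_0=e_0$. The next lemma is an explicit instance of proper asymptotic unitary equivalence in the sense of Dadarlat and Eilers \cite{DE}.

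\begin{lemma}\label{shift}
There are unitaries $w_n\in1+\K(H)$ such that $\|w_{n+1}-w_n\|\le\frac12$ for all $n$, $\|w_{n+1}-w_n\|\to0$, and $\|w_nY_0-Y_1w_n\|\to0$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $s_k$ be the cyclic permutation
\[
e_0\mapsto e_{2^{-k}}\mapsto e_{2\cdot2^{-k}}\mapsto\cdots\mapsto e_{1-2^{-k}}\mapsto e_0,
\]
fixing the other basis vectors. Then $\|s_kY_0-Y_1s_k\|=2^{-k}$. The permutation $s_k^*s_{k+1}$ is a product of disjoint transpositions, so it is a self-adjoint unitary. Hence
\[
w=\tfrac12(1+e^{i\theta})s_k+\tfrac12(1-e^{i\theta})s_{k+1},\qquad0\le\theta\le\pi,
\]
is a path of unitaries in $1+\K(H)$ from $s_k$ to $s_{k+1}$, along which $\|wY_0-Y_1w\|\le2^{1-k}$. Concatenate these paths and subdivide them more and more finely.
\end{proof}

\begin{proposition}\label{straighten}
For every tame cycle $x$ there are tame commuting cycles $u$ and $v$ such that $x\oplus u$ is close to $v$.
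\end{proposition}

\begin{proof}
Let $x=(E,\pi,F)$. Its sum with the tame commuting cycle $(E^{\op},0,-F)$ is close to the cycle
\[
\Bigl(E\oplus E^{\op},\ \pi\oplus0,\ \begin{pmatrix}F&\sqrt{1-F^2}\\ \sqrt{1-F^2}&-F\end{pmatrix}\Bigr).
\]
So we may assume that $F^2=1$. Then $\pi'(b)=F\pi(\beta b)F$ is a graded representation congruent to $\pi$. Put $\pi_\pm=\frac12(\pi\pm\pi')$. The map $\pi_-$ has compact values, and $F\pi_\pm(b)=\pm\pi_\pm(\beta b)F$. It follows that
\[
\tilde\pi=\begin{pmatrix}\pi_+&\pi_-\\ \pi_-&\pi_+\end{pmatrix},
\]
which is a representation on $E\oplus E$ unitarily equivalent to $\pi\oplus\pi'$, graded commutes with $F\oplus-F$. Summing over the dyadic rationals $0<r<1$ gives a tame commuting triple
\[
y=\bigoplus_r\,(E\oplus E,\ \tilde\pi,\ rF\oplus-rF).
\]
Place the $r$-th summand over $e_r,e_{-r}$ and place $x$ over $e_0$. Then
\[
x\oplus y=(H\otimes E,\ \Pi,\ Y_1\otimes F),\qquad \Pi(b)=1\otimes\pi(b)+Z\otimes\pi_-(b),
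\]
where $Ze_r=e_{-r}-e_r$. The triple $(H\otimes E,\Pi,Y_0\otimes F)=(E,\pi,0)\oplus y$ is commuting. We construct a unitary which carries it to $x\oplus y$ modulo compact operators.

Choose $d_n$ as in \eqref{qc} for $F$ and a dense sequence in $\pi(B)$. For a bounded sequence $(k_n)$ in $\Lin(H)$, the series $\sum k_n\otimes d_n^2$ converges strictly. Its norm is at most $\sup\|k_n\|$, because it is a compression of $\bigoplus k_n\otimes1$. In particular it is compact if the $k_n$ are compact and tend to zero. With $w_n$ from Lemma \ref{shift}, put $W=\sum w_n\otimes d_n^2$. Then
\[
1-W^*W=\sum_n|w_{n+1}-w_n|^2\otimes d_n^2d_{n+1}^2
\]
lies between $0$ and $\sum|w_{n+1}-w_n|^2\otimes d_n^2$, so it is compact of norm at most $\frac14$. The same holds for $1-WW^*$. Thus $U=W|W|^{-1}$ is an even unitary and $U\equiv W$.

If $T$ is $F$ or a member of the dense sequence, then
\[
[W,1\otimes T]=\sum_n(w_n-1)\otimes[d_n^2,T]
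\]
is a norm convergent sum of compact operators. For $k\in\K(E)$, so are $(W-1)(1\otimes k)$ and $(1\otimes k)(W-1)$; indeed, the tail of the first has norm at most $2\|k^*\sum_{n>N}d_n^2k\|^{1/2}$. Therefore $[W,\Pi(b)]\equiv0$ for all $b$. Moreover
\[
W(Y_0\otimes F)-(Y_1\otimes F)W\equiv\Bigl(\sum_n(w_nY_0-Y_1w_n)\otimes d_n^2\Bigr)(1\otimes F)\equiv0,
\]
since the operators $w_nY_0-Y_1w_n$ are compact and tend to zero. So the representation and the operator of the commuting triple
\[
z=(H\otimes E,\ U\Pi U^*,\ U(Y_0\otimes F)U^*)
\]
agree with those of $x\oplus y$ modulo compact operators.

By Theorem \ref{dilation}, $y$ is extended by a tame commuting cycle $u$. Regard triples as unital graded representations of the unital free product $R$ of $C[-1,1]$ and $B^+$. Then $x\oplus u$ extends $x\oplus y$, and $x\oplus y\equiv z$. Lemma \ref{transport}(a) gives a triple $v\equiv x\oplus u$, which is therefore a tame cycle. In $v$, the element $[t,b]\in R$ acts as
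\[
([F,\pi(b)]\oplus0)+j\bigl(0-([F,\pi(b)]\oplus0)\bigr)=0 .
\]
So $v$ is commuting.
\end{proof}

Close cycles need not have the same class. The next lemma shows that their difference comes from $K'(B,A)$ and depends only on their representations.

\begin{lemma}\label{difference}
To each pair $\pi_0\equiv\pi_1:B\to\Lin(E)$ of graded representations vanishing at infinity one can assign $\delta(\pi_1,\pi_0)\in K'(B,A)$ with the following properties.
\begin{enumerate}
\item[(a)] The two ends of such a pair over $A[0,1]$ give the same element.
\item[(b)] If $x_i=(E,\pi_i,F_i)$ are close commuting cycles, then $\delta(\pi_1,\pi_0)=\{x_1\}-\{x_0\}$.
\item[(c)] If $x_i=(E,\pi_i,F_i)$ are any close cycles, then $\kappa_c\,\delta(\pi_1,\pi_0)=[x_1]-[x_0]$ in $KK_c(B,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0,y_1$ be close tame commuting triples, with representations $\rho_0\equiv\rho_1$ of $J$. Extend $y_0$ to a tame commuting cycle, with representation $\bar\rho_0$ of $J$, and form $\bar\rho_1$ as in Lemma \ref{transport}(a). Both map $D$ to the compact operators, so we may put
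\[
\delta(y_1,y_0)=\{\bar\rho_1|_D\}-\{\bar\rho_0|_D\}.
\]
By Lemma \ref{transport}(b), this does not depend on the extension. An extension over $A[0,1]$ evaluates to an extension at each point, compatibly with $j$. So $\delta$ takes the same value at the two ends of a pair over $A[0,1]$. Define
\[
\delta(\pi_1,\pi_0)=\delta\bigl((E,\pi_1,0),(E,\pi_0,0)\bigr).
\]
Then (a) holds.

In (b), the triples $(E,\pi_i,tF_i)$, $0\le t\le1$, form a close pair over $A[0,1]$. Hence $\delta(\pi_1,\pi_0)=\delta(x_1,x_0)$. Using $x_0$ as its own extension gives $\delta(x_1,x_0)=\{x_1\}-\{x_0\}$.

For (c), note that the triples $(E,\pi_i,0)$ are congruent on all of $C$. The construction therefore gives tame commuting cycles $u_i=(\bar E,\bar\pi_i,\bar F)$ with $\delta(\pi_1,\pi_0)=\{u_1\}-\{u_0\}$. By Lemma \ref{transport}(b) there is a path of congruent representations from $\pi_1\oplus\bar\pi_0$ to $\pi_0\oplus\bar\pi_1$. Together with the operators $((1-t)F_1+tF_0)\oplus\bar F$, it is a tame homotopy from $x_1\oplus u_0$ to $x_0\oplus u_1$. Thus $[x_1]-[x_0]=[u_1]-[u_0]$.
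\end{proof}

\begin{theorem}\label{main}
Let $A$ be a $\sigma$-unital and $B$ a separable graded $C^*$-algebra. Suppose that either
\begin{enumerate}
\item[(i)] $A$ is conically infinite, $B$ is exact, and one of them is nuclear; or
\item[(ii)] $B$ is finite-dimensional.
\end{enumerate}
Then
\[
\kappa_c:\lcl C_0(\R)\gt B,\;A\gt\K\rcl\longrightarrow KK_c(B,A)
\]
is an isomorphism. If moreover $\Prim A$ is compact, or in case {\rm(ii)}, the map $\kappa$ to $KK(B,A)$ is an isomorphism.
\end{theorem}

\begin{proof}
Assume (i). Given a tame cycle $x$, choose $u$ and $v$ as in Proposition \ref{straighten}. Writing $\pi_x,\pi_u,\pi_v$ for their representations, put
\[
\nu(x,u,v)=\{v\}-\{u\}-\delta(\pi_v,\pi_x\oplus\pi_u)\in K'(B,A).
\]
Lemma \ref{difference}(c) gives $\kappa_c\,\nu(x,u,v)=[x]$, so $\kappa_c$ is onto. If $x$ is commuting, Lemma \ref{difference}(b) gives $\nu(x,u,v)=\{x\}$.

By Proposition \ref{commuting}, any two elements of $K'(B,A)$ are represented by tame commuting cycles $x^0$ and $x^1$. If they have the same image under $\kappa_c$, these cycles are the ends of a tame cycle $x$ over $A[0,1]$. Choose $u$ and $v$ for $x$ over $A[0,1]$, with ends $u^i$ and $v^i$. Each of the three terms of $\nu(x^i,u^i,v^i)$ is independent of $i$, by Proposition \ref{commuting} and Lemma \ref{difference}(a). Hence $\{x^0\}=\{x^1\}$, and $\kappa_c$ is injective. If $\Prim A$ is compact, then $\kappa=\kappa_c$.

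Assume (ii). Given a cycle $(E,\pi,F)$, extend $\pi$ unitally to $B^+$ and average over the compact unitary group of $B^+$:
\[
F'=\int\pi(w)F\pi(\beta w)^*\,dw .
\]
Haar measure is invariant under $\beta$ and under translations. Hence $F'$ is an odd self-adjoint contraction which graded commutes with $\pi(B)$. Also $F'\equiv F$, and $F'=F$ if the cycle was commuting. Applying this to cycles and homotopies, tame or not, and using Proposition \ref{commuting}, we obtain inverses to $\kappa_c$ and $\kappa$.
\end{proof}

Case (ii) with $B=\C$ is Trout's theorem. For unital $B$, the answer can always be expressed by ordinary $KK$-groups when $A$ is separable.

\begin{corollary}\label{limit}
Let $(B,A)$ be admissible, with $A$ separable and $\Prim B$ compact. Then
\[
K'(B,A)\cong\varinjlim_n KK(B,I_n),
\]
and $\kappa$ corresponds to the map induced by the inclusions $I_n\subset A$.
\end{corollary}

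\begin{proof}
Given a cycle $(E,\pi,F)$, the ideals $B_n=\{b:\pi(b)E\subset EI_n\}$ increase, and $\|b+B_n\|=\|\pi(b)\|_n$. So the cycle is tame if and only if $\bigcup B_n$ is dense. By compactness this means that $B_n=B$ for some $n$.

A cycle over $I_n$ is thus a tame cycle over $A$, which gives a map $\varinjlim KK(B,I_n)\to KK_c(B,A)$. Conversely, if $B_n=B$, then the restriction of the cycle to $EI_n$ is a cycle over $I_n$. It is tamely homotopic to the original through $\{\xi\in C([0,1],E):\xi(1)\in EI_n\}$. The same homotopy over a larger $I_m$ shows that its class in the direct limit does not depend on $n$. Tame homotopies restrict in the same way, so restriction is an inverse. Now apply Theorem \ref{main}.
\end{proof}

\section{Applications and sharpness}

In this section we record some special cases of Theorem \ref{main} and then test its hypotheses.

\begin{corollary}\label{cor}
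Let $B$ be separable and nuclear, and let $A$ be unital.
\begin{enumerate}
\item[(a)] If $A$ is separable, then $KK(B,A)\cong\lcl C_0(\R)\gt B,\;(A\otimes\Oc_\infty)\gt\K\rcl$.
\item[(b)] Suppose some $M_n(A)$ is properly infinite. Let $\mathcal X$ be the space of graded $*$-homomorphisms $C_0(\R)\gt B\to A\gt\K$, with the pointwise norm topology. Then $[X,\mathcal X]\cong KK(B,C(X)\otimes A)$ for every compact Hausdorff space $X$.
\item[(c)] If in {\rm(b)} the gradings are trivial, then the ordinary homotopy classes of ungraded $*$-homomorphisms satisfy $[C_0(\R)\otimes B,A\otimes\K]\cong KK^1(B,A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{main} to $A\otimes\Oc_\infty$ and recall that $\C\to\Oc_\infty$ is a $KK$-equivalence. For (b), apply it to $C(X)\otimes A$. For (c), apply it to $A\otimes\C_1$, where $\C_1$ is the first Clifford algebra. The graded stabilization of this algebra is $(A\otimes\K)\oplus(A\otimes\K)$, graded by the flip. Graded homomorphisms into it correspond to arbitrary homomorphisms into the first summand.
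\end{proof}

\begin{theorem}\label{sharp}
For a trivially graded unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some $M_n(A)$ is properly infinite.
\item[(ii)] $A$ is conically infinite.
\item[(iii)] $\kappa:K'(B,A)\to KK(B,A)$ is an isomorphism for every separable nuclear graded $B$.
\item[(iv)] $\kappa$ is onto for the trivially graded algebra $B=\Oc_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Example \ref{examples} and Theorem \ref{main}, only (iv)$\Rightarrow$(i) remains. Some class in $KK(\Oc_\infty,A)$ restricts to $[1]\in KK(\C,A)=K_0(A)$. By (iv) it is represented by a commuting cycle $x(\phi)=(E,\pi,F)$, in which $\pi$ is unital. Put $h=1-F^2\in\K(E)\subset A\otimes\K$ and $h_\varepsilon=(h-\varepsilon)_+$. Since $h$ commutes with two isometries with orthogonal ranges, we have $h_\varepsilon\oplus h_\varepsilon\precsim h_\varepsilon$ in the sense of Cuntz comparison.

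Let $I\otimes\K$ be the ideal generated by $h$. Over $A/I$ the cycle is degenerate, so $[1]=0$ in $K_0(A/I)$. Hence for some $n$ there is an $n\times(n+1)$ matrix $v$ over $A$ such that $c=|1_{n+1}-v^*v|$ has entries in $I$. For small $\varepsilon$, the element $(c-\frac12)_+$ is Cuntz below a finite multiple of $h_\varepsilon$, and hence below $h_\varepsilon$. From $\frac12\,1_{n+1}\le v^*v+(c-\frac12)_+$ we obtain $1_{n+1}\precsim1_n\oplus h_\varepsilon$. By iteration, $1_k\precsim1_n\oplus h_\varepsilon$ for every $k$. But $h_\varepsilon\precsim1_m$ for some $m$. Therefore $1_{2(n+m)}\precsim1_{n+m}$, which is (i).
\end{proof}

By theorems of Blackadar--Handelman and Haagerup \cite{BH,Hg}, an exact unital $A$ satisfies (i) precisely when it has no tracial state. For these algebras, traces are thus the only obstruction to the bivariant form of Trout's theorem.

For nonunital $A$ the supports are a second obstruction, and it occurs even for $\Oc_\infty$-stable algebras.

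\begin{theorem}
Let $B$ be trivially graded, separable, nuclear and unital, and suppose that it satisfies the universal coefficient theorem. Then $\kappa:K'(B,A)\to KK(B,A)$ is an isomorphism for every trivially graded separable $\Oc_\infty$-stable $A$ if and only if $K_*(B)$ is finitely generated.
\end{theorem}

\begin{proof}
By Corollary \ref{limit}, we must decide when $\varinjlim KK(B,I_n)\to KK(B,A)$ is bijective. We have the natural exact sequence \cite{RS}
\[
0\to\operatorname{Ext}(K_*(B),K_{*+1}(A))\to KK(B,A)\to\operatorname{Hom}(K_*(B),K_*(A))\to0 .
\]
If $K_*(B)$ is finitely generated, the outer terms commute with direct limits in $A$, and hence so does the middle one.

Otherwise one of the groups $G=K_i(B)$ is an increasing union of proper subgroups $G_n$. Every countable abelian group is $K_i$ of a unital Kirchberg algebra, and these algebras are $\Oc_\infty$-stable \cite{Ro}. Choose such algebras $A_n$ with $K_i(A_n)=G/G_n$, and let $A=\bigoplus A_n$. The quotient maps define a homomorphism $G\to\bigoplus G/G_n=K_i(A)$, all of whose components are nonzero. It is induced by an element of $KK(B,A)$. Each $I_n$ lies in a finite partial sum of $A$, so this element is not in the image of $\kappa$.
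\end{proof}

\begin{example}
Exactness of $B$ cannot be dropped from Theorem \ref{main}. Every separable unital $C^*$-algebra embeds unitally in a simple separable one by a $KK$-equivalence \cite{Ku}. Applying this to the full group algebra $C^*(\mathbb F_2)$ gives a simple unital nonexact $B$ with $KK(B,\Oc_\infty)\ne0$. Every nonzero quotient of $C_0(\R)\otimes B$ has $B$ as a quotient, so it cannot embed in $\Oc_\infty\otimes\K$. Hence $K'(B,\Oc_\infty)=0$.
\end{example}

\end{document}
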